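# Testing Closeness of Bayesian Networks with Known Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two unknown Bayesian networks on the same known graph are observed through independent samples. The task is to decide whether they are equal or $\varepsilon$-far in total variation distance. For $n$ binary nodes and bounded in-degree, the best previous tester without assumptions on the parameters uses a number of samples roughly linear in $n$, enough to learn both networks. The best previous lower bound grows as $n^{3/4}$. This gap was open even for trees.

We show that the correct exponent is $4/5$. More generally, for every in-degree $1\le d<n/2$, the sample complexity is

$$\frac{2^{d/2}n^{1/2}}{\varepsilon^2}+\min\left(\frac{2^{4d/5}n^{4/5}}{\varepsilon},\ \frac{2^{3d/4}n}{\varepsilon},\ \frac{2^{2d/3}n^{4/3}}{\varepsilon^{4/3}}\right),$$

up to a factor $O(\log^8 n)$. The upper bound has no logarithmic loss and extends to arbitrary alphabets.

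The tester builds on the approach of Canonne, Diakonikolas, Kane and Stewart to conditional independence: flatten each conditional distribution with its own samples, and add up suitably weighted unbiased estimators. The lower bound rests on a recursive construction in which the evidence carried by a pair of samples is exactly imitated by a small change in a hidden parameter.

## 1 Introduction

### 1.1 Background

Consider a laboratory that records which of $n$ genes are active in specimens of healthy and of diseased tissue. It is known which genes may regulate which, but the strengths of these effects are unknown. Specimens are expensive, and there will be far fewer of them than there are genes. Can the laboratory still tell whether the two kinds of tissue behave differently?

This is the problem of *closeness testing*, or two-sample testing, for the following class of distributions.

**Definition 1.1 (Bayes net).** Let $G$ be a directed acyclic graph on $[n]$, in which node $i$ has a finite alphabet $\Sigma_i$ and a set of parents $\mathrm{pa}(i)$. A distribution $P$ on $\prod_i\Sigma_i$ is a *Bayes net on $G$* if $P(x)=\prod_i P(x_i\mid x_{\mathrm{pa}(i)})$. We write
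$$D=\sum_{i}|\Sigma_i|\prod_{j\in \mathrm{pa}(i)}|\Sigma_j|$$
for the number of entries in its conditional probability table.

With binary alphabets and in-degree at most $d$ we have $D\le 2^{d+1}n$. Learning such a net to distance $\varepsilon$ takes $\widetilde\Theta(2^dn/\varepsilon^2)$ samples for $d\le n/2$ [CDKS20].

The sample complexity of testing Bayes nets was first studied by Canonne, Diakonikolas, Kane and Stewart [CDKS20] and by Daskalakis and Pan [DP17]. The former paper asks for sample-optimal testers, and in particular for testers that are cheaper than learning. For closeness on a known graph it gives two answers.

- For product distributions ($d=0$), the sample complexity is $\Theta(n^{3/4}/\varepsilon+\sqrt n/\varepsilon^2)$.
- If one of the two nets is *balanced*, it is $\Theta(2^{d/2}\sqrt n/\varepsilon^2)$. Balancedness means that no conditional probability is too close to $0$ or $1$, and that no configuration of a node's parents is too rare.

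Without such an assumption, the strongest result has been that of [DP17]. They use subadditivity of the squared Hellinger distance to locate the discrepancy at a single node, which gives
$$\widetilde O\big(\min(2^{3d/4}n/\varepsilon^2,\ 2^{2d/3}n^{4/3}/\varepsilon^{8/3})\big)$$
samples. Canonne, Pote, Scarlett and Yang [CPSY26] give a recent account and treat nets on different, unknown graphs.

When the graph is unknown, linear dependence on $n$ is unavoidable [CDKS20, BCY22]. When it is known, the exponent of $n$ has, as far as we know, remained between $3/4$ and $1$ for every fixed $d\geq1$.

### 1.2 Our Contributions

We consider the following problem, with no restriction on the conditional probabilities.

> $\mathcal C(G,\varepsilon)$: The graph $G$ is given. Using independent samples from two unknown Bayes nets $P,Q$ on $G$, decide with probability at least $2/3$ which of the following holds.
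> - Completeness: $P=Q$.
> - Soundness: $d_{\rm TV}(P,Q)\ge\varepsilon$.

Throughout, $\varepsilon_0>0$ is a small absolute constant. We begin with the most basic case.

**Theorem 1.2.** *For every rooted tree $G$ on $n$ binary nodes, $\mathcal C(G,\varepsilon)$ can be solved with $O(n^{4/5}/\varepsilon+\sqrt n/\varepsilon^2)$ samples. For $n\ge 3$ and $\varepsilon\le\varepsilon_0$, some tree requires $\Omega\big(n^{4/5}/(\varepsilon\log^5n)+\sqrt n/\varepsilon^2\big)$ samples.*

Thus trees are polynomially easier to test than to learn, and polynomially harder to test than product distributions. Both halves of Theorem 1.2 are instances of more general results.

**Theorem 1.3.** *For every $G$, all alphabets and every $\varepsilon\in(0,1]$, there is a tester for $\mathcal C(G,\varepsilon)$ whose sample complexity is at most an absolute constant times*
$$\frac{\sqrt D}{\varepsilon^2}+\min\left(\frac{D^{4/5}}{\varepsilon},\ \frac{D^{3/4}n^{1/4}}{\varepsilon},\ \frac{(Dn)^{2/3}}{\varepsilon^{4/3}}\right).\tag{1}$$
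*Its running time is polynomial in $D$ and $1/\varepsilon$.*

Each of the four terms in (1) is necessary.

**Theorem 1.4.** *Let $1\le d<n/2$ and $\varepsilon\le\varepsilon_0$. There is a graph $G$ on $n$ binary nodes, of in-degree at most $d$, for which every tester for $\mathcal C(G,\varepsilon)$ needs*
$$\Omega\left(\frac{2^{d/2}n^{1/2}}{\varepsilon^2}+\frac1{\log^8n}\min\left(\frac{2^{4d/5}n^{4/5}}{\varepsilon},\ \frac{2^{3d/4}n}{\varepsilon},\ \frac{2^{2d/3}n^{4/3}}{\varepsilon^{4/3}}\right)\right)$$
*samples.*

Some special cases help in reading these bounds.

- When $2^d\le n^4$, the complexity is $(2^dn)^{4/5}/\varepsilon+(2^dn)^{1/2}/\varepsilon^2$, up to logarithmic factors.
- When $2^d\ge n^4$, the last two terms in the minimum take over. They are the terms of [DP17] with $\varepsilon^2$ replaced by $\varepsilon$.
- For a single node, (1) is the optimal bound $D^{2/3}/\varepsilon^{4/3}+\sqrt D/\varepsilon^2$ for unstructured distributions [CDVV14].
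- The exponent $4/5$ also holds for time-inhomogeneous Markov chains of length $n$ on about $\log\log n$ states (Appendix A).

We do not close the remaining polylogarithmic gap. An exponent $4/5$ is also known for closeness of univariate distributions in the $\mathcal A_k$ distance [DKN15]. That is a different problem, and our proofs do not use it.

### 1.3 Our Techniques

#### 1.3.1 The Closeness Tester

Our starting point is the conditional independence tester of [CDKS18]. It treats each value of the conditioning variable as a *bin*. Part of a bin's samples are used to flatten its conditional distribution, in the sense of [DK16]. The rest give an unbiased estimate of a squared $\ell_2$ distance, whose variance is bounded in terms of its own mean. The estimates are then added, with more weight on bins that received more samples.

We apply this scheme with one bin for each node and each configuration of its parents. Two difficulties arise.

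First, every sample now visits $n$ bins, and the numbers of visitors to different bins can be strongly correlated. Poissonization does not remove these correlations. We reveal the samples node by node instead, which turns the estimation errors into a martingale.

Second, many bins may be too rare to receive two samples from each distribution. As in the heavy/light split of [BFR+00], we treat rare bins separately. We record the rare table entries used by a sample in a $0/1$ vector, and compare the means of these vectors under $P$ and $Q$ with the unbiased statistic of [CQ10].

With $m$ samples, the signal of this second test is about $m^2\varepsilon^2/D$. Its noise comes from pairs of samples that share many rare bins. However, all but a small multiple of $\varepsilon$ of the probability mass visits only $\ell=O(D/(\varepsilon m))$ rare bins. Keeping just the first $\ell$ of them preserves the signal and limits the noise to $O(\sqrt{\ell D})$. Equating signal and noise gives $m=D^{4/5}/\varepsilon$.

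A decomposition lemma shows that these tests together detect every discrepancy. It is related to the chain rules for Hellinger distance in [Jay09, DP17], but it charges rare bins in a truncated $\ell_1$ distance.

#### 1.3.2 The Lower Bound Construction

As in [DK16, CDKS18], we hide light informative pieces among heavy uninformative ones, and make the two cases agree on the lowest moments. Think of a star with $r$ branches. *Signal* branches are entered with probability about $1/r$, and *decoys* with probability $1/2$. A signal branch is informative only when two samples enter it. A star seen by two samples then yields a $\chi^2$ divergence of about $r\cdot r^{-4}$, which leads to the exponent $3/4$.

To do better, we let all decoys of a star share a hidden random parameter $u$. For two samples, the effect of the signal is *exactly* that of shifting $u$ by about $r^{-2}$. The divergence drops to $r^{-4}$. Three samples defeat this, because one pair can be used to calibrate another.

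We therefore recurse: each branch of a new star ends in a copy of the previous construction. Three samples enter a signal branch much less often than two, so each level reduces the advantage of triples over pairs. We use branching factors of order $L^{1/2},L^{1/4},L^{1/8},\dots$ from the leaves upward. After $\log\log L$ levels we have a tree with $\widetilde O(L)$ nodes and divergence $O(L^{-4})$.

About $L^4$ such trees can each receive a constant number of samples without revealing the answer. They have $\widetilde O(L^5)$ nodes in total, which gives the exponent $4/5$.

### 1.4 Organization

Section 2 fixes notation and states three elementary lemmas. Section 3 proves Theorem 1.3. Section 4 gives the recursive construction, and Section 5 derives the lower bounds from it. The appendices treat Markov chains and prove the lemmas of Section 2.

## 2 Preliminaries and Basic Facts

Logarithms are binary, and $0/0=0$.

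**Distances.** For nonnegative measures $\mu,\nu$ on a countable set, let
$$H^2(\mu,\nu)=\sum_x\big(\sqrt{\mu(x)}-\sqrt{\nu(x)}\big)^2,\qquad \chi^2(\mu\|\nu)=\sum_x\frac{(\mu(x)-\nu(x))^2}{\nu(x)}.$$
For probability measures, $d_{\rm TV}\le H$. On products of probability measures, $H^2$ is subadditive and $1+\chi^2$ is multiplicative. For matrices, $0\preceq\Gamma\preceq\Gamma'$ implies $\|\Gamma\|_F\le\|\Gamma'\|_F$.

**Bins and cells.** Number the nodes so that parents precede children. A *bin* is a pair $b=(i,a)$, where $a$ is an assignment to $\mathrm{pa}(i)$. A *cell* $c\in b$ also specifies a value of node $i$. There are $D$ cells.

At node $i$, a string $x$ *visits* exactly one bin $b_i(x)$ and one cell $c_i(x)$. The bin $b_i(x)$ is determined by the prefix $x_{<i}$. We write $P(b)$ for the probability that a sample from $P$ visits $b$, so that $\sum_bP(b)=n$. We write $p_b=(p_c)_{c\in b}$ for the conditional distribution in that bin, chosen arbitrarily if $P(b)=0$. We define $Q(b)$ and $q_b$ likewise.

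**The estimator.** For vectors $\xi_1,\dots,\xi_t$, let
$$U(\xi_1,\dots,\xi_t)=\sum_{j\ne k}\langle\xi_j,\xi_k\rangle .$$
The following is a degree-two counterpart of the variance bounds in [CDKS18]. The underlying formula goes back to [Hoe48].

**Lemma 2.1.** *Let the $\xi_j$ be i.i.d. with mean $\Delta$ and covariance matrix $\Gamma$, and let $v\ge t^2\|\Gamma\|_F^2$. Then $\mathbb EU=t(t-1)\|\Delta\|_2^2$ and $\operatorname{Var}U\le 2v+4\sqrt v\,\mathbb EU$.*

The next lemma quantifies the effect of flattening.

**Lemma 2.2.** *If $a\sim\mathrm{Bin}(t,x)$, then $\mathbb E\big[(tx/(1+a))^2\big]\le2$.*

The last one is Chebyshev's inequality for martingales.

**Lemma 2.3.** *Let $Y$ be a finite sum of square-integrable martingale differences, and let $W$ be the sum of their conditional variances. For $x,w>0$, we have $\Pr[\,|Y|\ge x,\ W\le w\,]\le w/x^2$.*

## 3 The Closeness Tester

### 3.1 The Algorithm

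Let $C$ be a large absolute constant, and let $\zeta\ge 2\cdot10^6$ be a constant that is large in terms of $C$. Let $m$ be the least multiple of $200$ that is at least $\zeta$ times (1). Set
$$V=\min(D,nm),\qquad \ell=\min\left(n,\left\lceil \frac{2\cdot10^6D}{\varepsilon m}\right\rceil\right).$$
Note that $1\le \ell\le n\le V$.

> **Algorithm 1: BinwiseTest.**
> 1. Draw $10^4m$ samples from each of $P$ and $Q$.
> 2. For each bin $b$, let $t_b$ be the largest integer such that at least $2t_b$ samples from each distribution visit $b$. If $t_b\le1$, set $Z_b=0$. Otherwise do the following.
>    - *Flatten.* Take the first $t_b$ visitors from each distribution. For $c\in b$, let $a_c$ be the number of these $2t_b$ samples that visit $c$.
>    - *Estimate.* Let $X^1,\dots,X^{t_b}$ and $Y^1,\dots,Y^{t_b}$ be the next $t_b$ visitors from $P$ and from $Q$. Set $Z_b=U(\xi_1,\dots,\xi_{t_b})$, where for $c\in b$,
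> $$\xi_j(c)=\frac{\mathbf 1\{X^j\text{ visits }c\}-\mathbf 1\{Y^j\text{ visits }c\}}{\sqrt{1+a_c}}.$$
> 3. Reject if $\sum_bZ_b\ge C\sqrt V$.

> **Algorithm 2: PooledTest$(P,Q)$.**
> 1. Draw $m/200$ *pilot* samples from $Q$. Let $\mathcal U$ be the set of bins that none of them visits.
> 2. For a string $x$, take the first $\ell$ indices $i$ with $b_i(x)\in\mathcal U$, or all of them if there are fewer. Let $f(x)\in\{0,1\}^D$ be the indicator vector of the corresponding cells $c_i(x)$.
> 3. Draw fresh samples $X^1,\dots,X^m\sim P$ and $Y^1,\dots,Y^m\sim Q$. Set $\xi_j=f(X^j)-f(Y^j)$.
> 4. Reject if $U(\xi_1,\dots,\xi_m)\ge C\sqrt{\ell V}$.

The tester runs BinwiseTest, PooledTest$(P,Q)$ and PooledTest$(Q,P)$. It accepts if none of them rejects. It uses $O(m)$ samples and polynomial time. We use the value of $m$ only through the following inequalities.

**Claim 3.1.** *We have $m\varepsilon^2\ge\zeta\sqrt V$ and $m^2\varepsilon^2/D\ge\zeta\sqrt{\ell V}$.*

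*Proof.* The first holds because $V\le D$. For the second, consider which term attains the minimum in (1).

- If $m\ge\zeta D^{4/5}/\varepsilon$, then $\ell\le2D^{1/5}$. So $\sqrt{\ell V}\le\sqrt2D^{3/5}$, while $m^2\varepsilon^2/D\ge\zeta^2D^{3/5}$.
- If $m\ge\zeta D^{3/4}n^{1/4}/\varepsilon$, then $m^2\varepsilon^2/D\ge\zeta^2\sqrt{nD}\geq\zeta\sqrt{\ell V}$.
- If $m\ge\zeta(Dn)^{2/3}/\varepsilon^{4/3}$, then $m^2\varepsilon^2/D\ge\zeta^{3/2}n\sqrt m\geq\zeta\sqrt{\ell V}$. ∎

### 3.2 Decomposing the Distance

Let $\omega_b=\min(P(b),Q(b))$. Call a bin *heavy* if $\omega_b>1/m$, and *light* otherwise. We measure the discrepancy on heavy bins by
$$\Psi=\sum_{b\text{ heavy}}\ \sum_{c\in b}\Psi_c,\qquad \Psi_c=\frac{(m\omega_b)^2(p_c-q_c)^2}{1+m\omega_b(p_c+q_c)}.$$
For light bins, define
$$g_P(x)=\sum_{i:\ P(b_i(x))\le1/m}\|p_{b_i(x)}-q_{b_i(x)}\|_1,\qquad \Lambda_P=\mathbb E_{x\sim P}\min(1,g_P(x)).$$
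Define $g_Q$ and $\Lambda_Q$ symmetrically.

**Lemma 3.2.** *We have $d_{\rm TV}(P,Q)\le6\big(\Lambda_P+\Lambda_Q+\sqrt{\Psi/m}+\sqrt{D\Psi}/m\big)$.*

*Proof.* Draw $X$ from $M=(P+Q)/2$, and let
$$\eta_i=\frac{P(X_{\le i})-Q(X_{\le i})}{P(X_{\le i})+Q(X_{\le i})}.$$
Then $\eta_0=0$, $|\eta_i|\le1$ and $\mathbb E|\eta_n|=d_{\rm TV}(P,Q)$. Any prefix with $|\eta_{i-1}|\le1/2$ satisfies
$$M(X_{<i})\le2\min\big(P(X_{<i}),Q(X_{<i})\big).\tag{2}$$

*Stopping.* Let $g_{P,i}$ and $g_{Q,i}$ be the partial sums of $g_P(X)$ and $g_Q(X)$ over nodes $1,\dots,i$. Call step $i$ *live* if $g_{P,i}\le 1$, $g_{Q,i}\le1$, and $|\eta_j|\le1/2$ for all $j<i$. This event is determined by $X_{<i}$. The live steps form an initial segment $1,\dots,\tau$.

If $\tau=n$ or $|\eta_\tau|>1/2$, then $|\eta_n|\le2|\eta_\tau|$. Otherwise $g_{P,\tau+1}>1$ or $g_{Q,\tau+1}>1$. The events $\{\tau=i-1,\ |\eta_{i-1}|\le1/2,\ g_{P,i}>1\}$ are disjoint, are determined by $X_{<i}$, and imply $g_P>1$. By (2), their total probability is at most $2P(g_P>1)\le2\Lambda_P$. The same holds for $Q$. Hence
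$$d_{\rm TV}(P,Q)\le2\,\mathbb E|\eta_\tau|+2\Lambda_P+2\Lambda_Q.\tag{3}$$

*The increments.* Fix a prefix $X_{<i}$ for which step $i$ is live, and write $\eta=\eta_{i-1}$ and $b=b_i(X)$. The next cell is $c\in b$ with probability
$$\kappa_c=\tfrac{1+\eta}2p_c+\tfrac{1-\eta}2q_c\ge\tfrac14(p_c+q_c).$$
In that case $\eta_i=((1+\eta)p_c-(1-\eta)q_c)/(2\kappa_c)$, so $\eta_i-\eta$ equals
$$\delta_c=\frac{(1-\eta^2)(p_c-q_c)}{2\kappa_c}.$$
Since $\sum_{c\in b}\kappa_c\delta_c=0$, we may write
$$\eta_i-\eta_{i-1}=\sum_{c\in b}\delta_c\big(\mathbf 1\{c_i(X)=c\}-\kappa_c\big).\tag{4}$$

Call a cell $c\in b$ *large* if $b$ is heavy and $m\omega_b(p_c+q_c)\ge1$, and *small* otherwise. Sum (4) over the live steps and separate the two kinds of cells, to get $\eta_\tau=Y_{\rm large}+Y_{\rm small}$. By (2), a bin $b$ is visited at a live step with probability at most $2\omega_b$.

*Large cells.* The variable $Y_{\rm large}$ is a sum of martingale differences. The conditional variance of a live step in bin $b$ is at most the sum of $\kappa_c\delta_c^2$ over its large cells, and $\kappa_c\delta_c^2\le(p_c-q_c)^2/(p_c+q_c)$. Therefore
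$$\mathbb EY_{\rm large}^2\le2\sum_b\sum_{\text{large }c\in b}\omega_b\frac{(p_c-q_c)^2}{p_c+q_c}\le\frac{4\Psi}m .$$

*Small cells.* The term of $c$ in (4) has conditional expected absolute value at most $2\kappa_c|\delta_c|\le|p_c-q_c|$. A small cell of a heavy bin has $\omega_b^2(p_c-q_c)^2\le2\Psi_c/m^2$. By Cauchy–Schwarz, these cells contribute at most $2\sqrt{2D\Psi}/m$ to $\mathbb E|Y_{\rm small}|$.

By (2), the bins with $P(b)\le1/m$ contribute at most
$$\sum_i\mathbb E_M\big[\mathbf 1\{i\text{ live}\}(g_{P,i}-g_{P,i-1})\big]\le2\,\mathbb E_P\sum_i\mathbf 1\{g_{P,i}\le1\}(g_{P,i}-g_{P,i-1})\le2\Lambda_P .$$
Likewise, the bins with $Q(b)\le1/m$ contribute at most $2\Lambda_Q$. Altogether,
$$\mathbb E|\eta_\tau|\le2\sqrt{\Psi/m}+2\sqrt{2D\Psi}/m+2\Lambda_P+2\Lambda_Q,$$
and (3) gives the lemma. ∎

### 3.3 Analyzing the Bin-wise Statistic

**Proposition 3.3.** *If $P=Q$, BinwiseTest rejects with probability at most $0.05$. If $\Psi\ge\zeta\sqrt V/576$, it rejects with probability at least $0.95$.*

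To prove this, we reveal the data one bin at a time, in the order of the nodes. When we reach a bin $b$ of node $i$, the first $i-1$ coordinates of all samples are known. Hence so are the visitors of $b$ and the number $t_b$. Given everything revealed so far, the $i$-th coordinates of these visitors are independent draws from $p_b$ or $q_b$.

We first reveal the draws used for flattening, and call the resulting $\sigma$-field $\mathcal F_b$. Then we reveal the other draws in $b$.

Suppose $t_b\ge2$. Given $\mathcal F_b$, the vectors $\xi_j$ are i.i.d. Their covariance matrix is dominated by the diagonal matrix with entries $(p_c+q_c)/(1+a_c)$. Put
$$\mu_b=t_b(t_b-1)\sum_{c\in b}\frac{(p_c-q_c)^2}{1+a_c},\qquad v_b=\sum_{c\in b}\left(\frac{t_b(p_c+q_c)}{1+a_c}\right)^2,$$
and set $\mu_b=v_b=0$ when $t_b\le1$. Lemma 2.1 gives $\mathbb E[Z_b\mid\mathcal F_b]=\mu_b$ and $\operatorname{Var}[Z_b\mid\mathcal F_b]\le2v_b+4\sqrt{v_b}\,\mu_b$.

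Let $Z$, $A$ and $v$ be the sums of $Z_b$, $\mu_b$ and $v_b$ over all bins. Then $Z-A$ is a sum of martingale differences, whose conditional variances add up to
$$W\le2v+4\sqrt v\,A.\tag{5}$$

**Lemma 3.4 (Expectation).** *With probability at least $0.99$, we have $A\ge\Psi/4000$.*

*Proof.* Fix a cell $c$ of a heavy bin $b$. The number of visitors of $b$ from either distribution is binomial with mean at least $10^4m\omega_b\ge10^4$. By Chebyshev's inequality, both numbers are at least half their means, except with probability $8\cdot10^{-4}$. In that case $t_b\ge2m\omega_b\ge2$.

By Markov's inequality conditioned on $t_b$, we also have $a_c\le10^3t_b(p_c+q_c)$, except with probability $10^{-3}$. When both events hold, the term of $c$ in $A$ is at least
$$\frac1{2000}\cdot\frac{t_b^2(p_c-q_c)^2}{1+t_b(p_c+q_c)}\ge\frac{\Psi_c}{2000},$$
because $t^2/(1+tx)$ increases with $t$.

The sum of $\Psi_c$ over the cells where one of the events fails has expectation at most $0.002\,\Psi$. So it exceeds $\Psi/2$ with probability at most $0.004$. All terms of $A$ are nonnegative, and the lemma follows. ∎

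**Lemma 3.5 (Variance).** *With probability at least $0.99$, we have $v\le v_0:=4\cdot10^6\,V$.*

*Proof.* Condition on $t_b\geq2$, and let $x=t_b(p_c+q_c)$. The term of $c$ in $v$ is at most $x^2$. The count $a_c$ dominates a $\mathrm{Bin}(t_b,\max(p_c,q_c))$ variable, so by Lemma 2.2 the term has expectation at most $8$. Its expectation is therefore at most $\min(8,x^2)\le\min(8,3x)$.

We always have $\sum_b\sum_{c\in b}t_b(p_c+q_c)=\sum_b2t_b\le10^4nm$. Hence $\mathbb Ev\le\min(8D,3\cdot10^4nm)\le3\cdot10^4V$. Now apply Markov's inequality. ∎

*Proof of Proposition 3.3.* Let $\theta=C\sqrt V$, with $C$ so large that $\theta\ge10^4\sqrt{v_0}$.

If $P=Q$, then $A=0$ almost surely. By (5), Lemma 3.5 and Lemma 2.3,
$$\Pr[Z\ge\theta]\le0.01+2v_0/\theta^2\le0.05.$$

Now let $\Psi\ge\zeta\sqrt V/576$. For $\zeta$ large, Lemmas 3.4 and 3.5 give $A\ge2\theta$ and $v\le v_0$ with probability at least $0.98$. For $j\ge1$, consider the event that $v\le v_0$, $2^j\theta\le A<2^{j+1}\theta$ and $Z<\theta$. On this event $|Z-A|\ge2^{j-1}\theta$, and (5) gives $W\le9\cdot2^j\theta\sqrt{v_0}$. By Lemma 2.3, its probability is at most $36\cdot2^{-j}\sqrt{v_0}/\theta$. Summing over $j$ gives $\Pr[Z<\theta]\le0.02+0.004$. ∎

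### 3.4 Analyzing the Pooled Statistic

**Proposition 3.6.** *If $P=Q$, PooledTest$(P,Q)$ rejects with probability at most $0.05$. If $\Lambda_Q\ge\varepsilon/24$, it rejects with probability at least $0.95$.*

Let $k(x)$ be the number of bins of $\mathcal U$ visited by $x$. Call the pilot *good* if
$$Q(k>\ell)\le\frac{\varepsilon}{100}\qquad\text{and}\qquad\sum_{b\in\mathcal U}Q(b)^2\le\frac{4\cdot10^6\,V}{m^2}.\tag{6}$$

**Lemma 3.7.** *The pilot is good with probability at least $0.98$.*

*Proof.* Let $m'=m/200$. A bin $b$ lies in $\mathcal U$ with probability at most $e^{-m'Q(b)}$. Both $xe^{-x}$ and $x^2e^{-x}$ are at most $1$ for $x\geq0$, so
$$\mathbb E\sum_{b\in\mathcal U}Q(b)\le\frac D{m'},\qquad \mathbb E\sum_{b\in\mathcal U}Q(b)^2\le\min\Big(\frac D{m'^2},\frac n{m'}\Big)\le\frac{4\cdot10^4\,V}{m^2}.$$
With probability at least $0.98$, both sums are at most $100$ times these bounds. The first sum equals $\mathbb E_Qk$. So $Q(k>\ell)\le2\cdot10^4D/(m\ell)\le\varepsilon/100$ if $\ell<n$. If $\ell=n$, then $k>\ell$ is impossible. ∎

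For a fixed pilot, let $\bar p=\mathbb E_Pf$, $\bar q=\mathbb E_Qf$ and $\Delta=\bar p-\bar q$.

**Lemma 3.8 (Expectation).** *If $\Lambda_Q\ge\varepsilon/24$, then with probability at least $0.97$ the pilot is good and $\|\Delta\|_1\ge\varepsilon/200$.*

*Proof.* Let $g'(x)$ be the part of the sum $g_Q(x)$ that comes from bins in $\mathcal U$. Each bin with $Q(b)\le1/m$ is missing from $\mathcal U$ with probability at most $1/200$. By concavity,
$$0\le\min(1,g_Q)-\min(1,g')\le(1-g'/g_Q)\min(1,g_Q).$$
Thus $\Lambda_Q-\mathbb E_Q\min(1,g')$ is nonnegative, and its expectation over the pilot is at most $\Lambda_Q/200$. With probability at least $0.97$, the pilot is therefore good and $\mathbb E_Q\min(1,g')\ge\Lambda_Q/2$. Fix such a pilot.

For $b\in\mathcal U$, let $P'(b)$ be the probability under $P$ that $b$ is among the first $\ell$ bins of $\mathcal U$ that a sample visits. Define $Q'(b)$ likewise. This event depends only on the coordinates before the node of $b$. Hence $\bar p_c=P'(b)p_c$ and $\bar q_c=Q'(b)q_c$ for $c\in b$. It follows that
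$$Q'(b)\|p_b-q_b\|_1\le\|P'(b)p_b-Q'(b)q_b\|_1+|P'(b)-Q'(b)|\le2\sum_{c\in b}|\Delta_c|.$$
Summing over $b\in\mathcal U$ gives
$$2\|\Delta\|_1\ge\mathbb E_Q\big[\mathbf 1\{k\le\ell\}\,g'\big]\ge\mathbb E_Q\min(1,g')-Q(k>\ell)\ge\frac\varepsilon{48}-\frac\varepsilon{100}\ge\frac\varepsilon{100}.\qquad∎$$

*Proof of Proposition 3.6.* Fix a good pilot. Let $\sigma=\sqrt{\ell V}$, let $\mu=m(m-1)\|\Delta\|_2^2$ be the mean of the statistic, and let $\Gamma$ be the covariance matrix of $\xi_1$.

Any two vectors $f(y),f(y')$ have inner product in $[0,\ell]$. So, for independent $Y,Y'\sim Q$,
$$\|\mathbb E_Qff^{\top}\|_F^2=\mathbb E\langle f(Y),f(Y')\rangle^2\le\ell\,\|\bar q\|_2^2,$$
and similarly for $P$. We have $\Gamma\preceq\mathbb E_Pff^\top+\mathbb E_Qff^\top$ and $\|\bar q\|_2^2\le\sum_{b\in\mathcal U}Q(b)^2$. Using (6) and $\ell\le\sigma$, we obtain
$$m\|\Gamma\|_F\le m\sqrt\ell\,\big(2\|\bar q\|_2+\|\Delta\|_2\big)=O\big(\sigma+\sqrt{\sigma\mu}\big),\tag{7}$$
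with a constant that depends on neither $C$ nor $\zeta$.

If $P=Q$, then $\mu=0$, and Lemma 2.1 bounds the variance by $O(\sigma^2)$. For $C$ large, the statistic reaches $C\sigma$ with probability at most $0.01$.

If $\|\Delta\|_1\ge\varepsilon/200$, then Cauchy–Schwarz and Claim 3.1 give $\mu\ge m^2\varepsilon^2/(8\cdot10^4D)=\Omega(\zeta\sigma)$. By (7) and Lemma 2.1, the variance is $O(\mu^2/\sqrt\zeta)$. For $\zeta$ large, the statistic is at least $\mu/2\ge C\sigma$ with probability at least $0.99$. Lemmas 3.7 and 3.8 finish the proof. ∎

### 3.5 Completing the Proof

If $P=Q$, Propositions 3.3 and 3.6 show that the tester rejects with probability at most $0.15$. If $d_{\rm TV}(P,Q)\ge\varepsilon$, then by Lemma 3.2 we have $\Lambda_P\ge\varepsilon/24$, or $\Lambda_Q\ge\varepsilon/24$, or
$$\Psi\ge\frac1{576}\min\Big(m\varepsilon^2,\frac{m^2\varepsilon^2}D\Big)\ge\frac{\zeta\sqrt V}{576},$$
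where the last step is Claim 3.1. In each case one of the three tests rejects with probability at least $0.95$. This proves Theorem 1.3 and the upper bound in Theorem 1.2. ∎

## 4 Hiding a Discrepancy in a Tree

A *cascade* on a rooted tree is a distribution on $0/1$ assignments to its nodes, specified by a probability on each edge. The root has value $1$. A child of a $0$ has value $0$. A child of a $1$ has value $1$ with the probability on its edge, using an independent coin.

An *ensemble* is a distribution over pairs $(P,Q)$ of cascades on the same tree. It is *null* if $P=Q$ always. The *escape probability* of a pair is $\pi=P(\{x:Q(x)=0\})$.

Let $s\in\{\mathtt P,\mathtt Q\}^k$ be a sequence of labels, and write $|s|=k$. Given an ensemble $\mathsf E$, draw a pair from it, and then draw $k$ independent strings, the $j$-th from the member of the pair named by $s_j$. We write $\mathsf E^s$ for the law of these strings. This notation extends linearly to signed combinations of ensembles.

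**Proposition 4.1.** *There is a constant $C_0\geq1$ with the following property. For every real $L\ge64$ there are a tree of depth $\lceil\log\log L\rceil+1$ with at most $C_0L\log^6L$ nodes, null ensembles $\mathsf A$ and $\mathsf R$ on it, and an ensemble $\mathsf B$ on it, such that:*

1. *The expected escape probability under $\mathsf B$ is at least $1/2$.*
2. *If $|s|\le1$, then $\mathsf A^s=\mathsf B^s$.*
3. *If $4^{|s|}\le L$, then $\displaystyle\sum_o\frac{(\mathsf B^s(o)-\mathsf A^s(o))^2}{\mathsf R^s(o)}\le\frac{2^{11}\,4^{|s|}}{L^4}$, where $o$ ranges over all outcomes.*

### 4.1 The Construction

Let $T=\lceil\log\log L\rceil$. For $0\le t\le T$, put
$$y_t=L^{2^{-t}},\qquad \rho_t=\frac1{8y_t},\qquad r_t=\lceil32y_t\rceil,\qquad h_t=\frac{8y_t^2}{L^2}.$$
Then $1\le y_T\le2$, $r_t\le 33y_t$ and $h_t\le h_0=8$. For $t\geq1$ we have
$$y_{t-1}=y_t^2,\qquad h_t=64\rho_t^2h_{t-1}.\tag{8}$$

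Let $\phi(u)=\max(0,2-4|u|)$. This is a $4$-Lipschitz probability density supported on $[-\frac12,\frac12]$. On $[-1,1]$, define
$$\psi_0(u)=\frac{\operatorname{sgn}(u)}4,\qquad \psi_t(u)=\frac{\phi(u-h_t/16)-\phi(u)}{h_t}\quad(t\ge1).$$
Each $\psi_t$ has integral $0$ and satisfies $|\psi_t|\le1/4$. So for every $u\in[-1,1]$, the function $\frac12+u\psi_t(\cdot)$ is a probability density on $[-1,1]$ that is at least $1/4$ everywhere.

At each level $t$ we define a tree $\mathcal T_t$, null ensembles $\mathsf N_t(u)$ for $u\in[-1,1]$, and an ensemble $\mathsf B_t$. For a function $g$ on $[-1,1]$, write $\mathsf N_t[g]=\int_{-1}^1\mathsf N_t(u)g(u)\,du$. Set
$$\mathsf A_t=\mathsf N_t[\phi],\qquad \mathsf R_t=\mathsf N_t[1/2].$$

**Level $0$.** The tree $\mathcal T_0$ is a single edge. Let $\beta$ be a uniform random bit. In the ensembles $\mathsf{Fair}$, $\mathsf{Same}$ and $\mathsf{Opp}$, the edge probabilities of $(P,Q)$ are $(\frac12,\frac12)$, $(\beta,\beta)$ and $(\beta,1-\beta)$, respectively. Set
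$$\mathsf N_0(u)=\tfrac{1+u}2\,\mathsf{Fair}+\tfrac{1-u}2\,\mathsf{Same},\qquad \mathsf B_0=\tfrac12\,\mathsf{Fair}+\tfrac12\,\mathsf{Opp}.$$

**Level $t\ge1$.** The root of $\mathcal T_t$ has $r_t$ *branches*. Each is an edge leading to the root of a copy of $\mathcal T_{t-1}$. In $\mathsf N_t(u)$, the branches are generated independently as follows.

- With probability $1/2$, the branch is a *decoy*. Its edge has probability $1/2$ in both $P$ and $Q$. The pair on its copy is drawn from $\mathsf N_{t-1}[\frac12+u\psi_{t-1}]$.
- With probability $1/2$, it is a *signal* branch. Its edge has probability $\rho_t$ in both $P$ and $Q$. The pair on its copy is drawn from $\mathsf A_{t-1}$.

Define $\mathsf B_t(u)$ in the same way, but with $\mathsf B_{t-1}$ in place of $\mathsf A_{t-1}$ on the signal branches. Let $\mathsf B_t=\int\mathsf B_t(u)\phi(u)\,du$.

**The law of one branch.** Fix $s$ with $|s|=k$. On a branch we observe the set $E\subseteq[k]$ of samples that *enter* it, meaning that they give value $1$ to the root of its copy. We also observe the strings $o$ of those samples on the copy. Let $s_E$ be their labels. Under $\mathsf N_t(u)$, the observations on the $r_t$ branches are i.i.d. with law
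$$\nu_u(E,o)=2^{-k-1}\,\mathsf N_{t-1}[\tfrac12+u\psi_{t-1}]^{s_E}(o)+\tfrac12\rho_t^{|E|}(1-\rho_t)^{k-|E|}\,\mathsf A_{t-1}^{s_E}(o).\tag{9}$$
Under $\mathsf B_t(u)$ they are i.i.d. with a law $\nu'_u$ that satisfies
$$(\nu'_u-\nu_u)(E,o)=\tfrac12\rho_t^{|E|}(1-\rho_t)^{k-|E|}\big(\mathsf B_{t-1}^{s_E}-\mathsf A_{t-1}^{s_E}\big)(o).\tag{10}$$

### 4.2 One and Two Samples

**Lemma 4.2.** *The following hold for $0\le t\le T$.*

*(a) If $|s|\le1$, then $\mathsf N_t(u)^s$ does not depend on $u$.*

*(b) If all labels in $s$ are equal, then $\mathsf B_t^s=\mathsf A_t^s$.*

*(c) If $s$ consists of one $\mathtt P$ and one $\mathtt Q$, then $\mathsf B_t^s-\mathsf A_t^s=h_t\,\mathsf N_t[\psi_t]^s$.*

*Proof.* We use induction on $t$. At level $0$, a single sample gives a uniform bit at the leaf, which proves (a). Since $\phi$ is even, $\mathsf A_0=\frac12\mathsf{Fair}+\frac12\mathsf{Same}$. The ensembles $\mathsf{Same}$ and $\mathsf{Opp}$ agree on equal labels, which proves (b).

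For one label of each kind, $\mathsf{Fair}^s=\frac12(\mathsf{Same}^s+\mathsf{Opp}^s)$. Also $\int_{-1}^1\frac u2\psi_0(u)\,du=\frac18$. Hence
$$\mathsf B_0^s-\mathsf A_0^s=\mathsf{Fair}^s-\mathsf{Same}^s=8\,\mathsf N_0[\psi_0]^s,$$
which proves (c).

Now let $t\ge1$. Part (a) at level $t-1$ and $\int\psi_{t-1}=0$ give $\mathsf N_{t-1}[\psi_{t-1}]^{s_E}=0$ whenever $|E|\le1$. So (9) does not depend on $u$ for such $E$, which proves (a). Part (b) follows from (10).

For (c), let $\delta=4\rho_t^2h_{t-1}$. By (8), $\delta=h_t/16\le1/2$. Take $|u|\le1/2$. Both $\nu'_u-\nu_u$ and $\nu_{u+\delta}-\nu_u$ vanish unless $E=\{1,2\}$. For that $E$, equations (10) and (9) and the induction hypothesis show that they equal, respectively,
$$\tfrac12\rho_t^2h_{t-1}\,\mathsf N_{t-1}[\psi_{t-1}]^s\qquad\text{and}\qquad\tfrac\delta8\,\mathsf N_{t-1}[\psi_{t-1}]^s .$$
These coincide. Thus $\nu_u'=\nu_{u+\delta}$, and so $\mathsf B_t(u)^s=\mathsf N_t(u+\delta)^s$. Integrating against $\phi$ gives
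$$\mathsf B_t^s=\mathsf N_t[\phi(\cdot-\delta)]^s=\mathsf A_t^s+h_t\,\mathsf N_t[\psi_t]^s.\qquad∎$$

### 4.3 Three or More Samples

Let $I_t(s)=\sum_o(\mathsf B_t^s(o)-\mathsf A_t^s(o))^2/\mathsf R_t^s(o)$. We have $|\mathsf N_t[\psi_t]^s|\le\mathsf R_t^s$ pointwise, so Lemma 4.2 gives
$$I_t(s)=0\ \text{ if }|s|\le1,\qquad I_t(s)\le h_t^2\ \text{ if }|s|=2.\tag{11}$$
With more samples we lose a factor $y_t$, which shrinks to a constant as $t$ grows.

**Lemma 4.3.** *If $|s|=k$ and $4^k\le L$, then $I_t(s)\le4^ky_th_t^2$ for $0\le t\le T$.*

*Proof.* At level $0$ we have $\mathsf R_0^s\ge2^{-k-1}$ pointwise and $\|\mathsf B_0^s-\mathsf A_0^s\|_1\le1$. So $I_0(s)\le2^{k+1}\le4^ky_0h_0^2$.

Let $t\ge1$. Since $\frac12+u\psi_{t-1}\ge\frac14$, equation (9) gives $\nu_u(E,o)\ge2^{-k-2}\,\mathsf R_{t-1}^{s_E}(o)$. Together with (10), this yields
$$\chi^2(\nu'_u\|\nu_u)\le2^k\sum_{E\subseteq[k]}\rho_t^{2|E|}\,I_{t-1}(s_E).$$
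Every term of the sum is at most $\rho_t^4h_{t-1}^2=h_t^2/4096$. For $|E|\le2$ this follows from (11). For $|E|\ge3$, the induction hypothesis and $4\rho_t^2\le1$ bound the term by
$$(4\rho_t^2)^{|E|}\,y_{t-1}h_{t-1}^2\le64\rho_t^6\,y_t^2h_{t-1}^2=\rho_t^4h_{t-1}^2 .$$
Since $r_t\le33y_t$, we conclude that
$$r_t\,\chi^2(\nu'_u\|\nu_u)\le x:=\frac{4^ky_th_t^2}{64}=\frac{4^ky_t^5}{L^4}.$$
Here $x\le1$, because $4^k\le L$ and $y_t\le\sqrt L$. The branches are independent given $u$, so
$$\chi^2\big(\mathsf B_t(u)^s\,\|\,\mathsf N_t(u)^s\big)\le e^x-1\le2x .$$

Finally, Cauchy–Schwarz gives, for each outcome,
$$(\mathsf B_t^s-\mathsf A_t^s)^2\le\int_{-1}^1\frac{\mathsf N_t(u)^s}2\,du\cdot\int_{-1}^12\phi(u)^2\,\frac{(\mathsf B_t(u)^s-\mathsf N_t(u)^s)^2}{\mathsf N_t(u)^s}\,du .$$
The first factor is $\mathsf R_t^s$. Divide by it, sum over outcomes, and use $\int2\phi^2\le4$. This gives $I_t(s)\le8x\le4^ky_th_t^2$. ∎

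### 4.4 Completing the Proof

Take the tree $\mathcal T_T$, with $\mathsf A=\mathsf A_T$, $\mathsf R=\mathsf R_T$ and $\mathsf B=\mathsf B_T$. We have $|\mathcal T_t|=1+r_t|\mathcal T_{t-1}|\le34y_t|\mathcal T_{t-1}|$ and $y_1\cdots y_T\le L$. Hence $|\mathcal T_T|\le2\cdot34^TL=O(L\log^6L)$.

Property 2 is Lemma 4.2(b). Property 3 follows from Lemma 4.3, since $y_Th_T^2=64y_T^5/L^4\le2^{11}/L^4$.

We prove property 1 by induction on the level. Under $\mathsf{Opp}$ the escape probability is $1$, so the claim holds at level $0$. At level $t\geq1$, condition on $u$, draw a pair from $\mathsf B_t(u)$, and draw a sample from $P$. Consider the event that a given branch is a signal branch, is entered, and produces a string on its copy that is impossible under $Q$. It has probability at least $\frac12\cdot\rho_t\cdot\frac12$, independently across branches. As $r_t\rho_t\ge4$, it occurs on some branch with probability at least $1-1/e\ge1/2$. This proves Proposition 4.1. ∎

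We will use the proposition in the following form.

**Corollary 4.4.** *Let $w,w'>0$ and $k=|s|$. The quantity $H^2(w\mathsf R^s+w'\mathsf A^s,\ w\mathsf R^s+w'\mathsf B^s)$ is zero if $k\le1$. It is at most $2^{11}4^kw'^2/(wL^4)$ if $4^k\le L$. It is always at most $2w'$.*

*Proof.* Apply $(\sqrt x-\sqrt y)^2\le\min\big(|x-y|,(x-y)^2/x\big)$ to each outcome. ∎

## 5 Sample Complexity Lower Bounds

We prove Theorem 1.4 in three regimes. The first two together give the term involving the minimum, and the third gives the other term. The graph for which the bound is larger then satisfies the theorem. For bounded $n$ the third regime suffices, so in the first two we assume that $n$ is large.

Let
$$S=2^{d-1},\qquad n'=\frac n{2C_0\log^6n},$$
and let $\gamma>0$ be a small absolute constant.

Our graphs have $d-1$ *selector* nodes, a device also used in the lower bounds of [CDKS20, BCY22]. They also contain $J$ copies of the tree of Proposition 4.1, where $JL\le n'$. The parents of a node in a copy are the selector nodes and its parent in the tree, if it has one. Each copy can therefore run a different cascade for each of the $S$ selector values. The copies use at most $n/2$ nodes. All unused nodes are isolated and have value $0$.

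In both regimes we define a random yes-instance with $P=Q$, and a random no-instance that is $\varepsilon$-far with probability at least $0.98$. We then show that the resulting laws of the data are within total variation distance $0.1$. This rules out a tester.

### 5.1 First Regime: $\Omega\big((Sn')^{4/5}/\varepsilon\big)$ for $S\le\gamma n'^4$

Let $L=(Sn'/\gamma)^{1/5}$, which is at most $n'$. Let $J=\lfloor n'/L\rfloor$ and $K=SJ$. Then $\gamma L^4/2\le K\le\gamma L^4$, so $K=\Omega((Sn')^{4/5})$.

**The yes-instance.** The selector is uniform. The root of each copy is $1$ with probability $16\varepsilon/J$, independently of the selector and of the other roots. If it is $0$, the whole copy is $0$.

For each of the $K$ indices $z=(\sigma,j)$, draw a pair of cascades independently from $\frac12\mathsf R+\frac12\mathsf A$. A sample *activates* $z$ if its selector is $\sigma$ and the root of copy $j$ is $1$. In that case, copy $j$ is generated by the corresponding member of the pair.

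**The no-instance.** We use $\frac12\mathsf R+\frac12\mathsf B$ instead. The escape probabilities $\pi_z\in[0,1]$ are independent and have mean at least $1/4$. By Chebyshev's inequality, $\sum_z\pi_z\ge K/8$ with probability at least $0.99$. Consider the strings that are impossible under $Q$. Using $1-e^{-x}\ge x/2$ on $[0,1]$, we get
$$d_{\rm TV}(P,Q)\ge\frac1S\sum_\sigma\Big(1-\prod_j\Big(1-\frac{16\varepsilon\,\pi_{\sigma,j}}J\Big)\Big)\ge\frac{8\varepsilon}K\sum_z\pi_z\ge\varepsilon .$$

**Indistinguishability.** Draw $m\le K/(32\varepsilon)$ samples from each distribution. Condition on all selectors and roots, which have the same law in both instances. The data of different indices $z$ are then independent.

Let $k_z$ be the number of samples that activate $z$. By Corollary 4.4 with $w=w'=1/2$, the index $z$ contributes at most $2^{10}\,256^{k_z}/L^4$ to the squared Hellinger distance. This also covers the case $4^{k_z}>L$, where the bound exceeds $2w'=1$.

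Each $k_z$ is binomial with mean $32\varepsilon m/K\le1$, so $\mathbb E\,256^{k_z}\le e^{255}$. Averaging over the conditioning, the two laws of the data satisfy $H^2=O(K/L^4)=O(\gamma)$. For $\gamma$ small enough, their total variation distance is at most $0.1$. Hence $\Omega(K/\varepsilon)$ samples are needed.

For $d=1$ the graph is a forest. It can be completed to a rooted tree by adding edges that the distributions ignore. Since $n'^{4/5}=\Omega(n^{4/5}/\log^5n)$, this gives the first term of the lower bound in Theorem 1.2.

### 5.2 Second Regime: $\Omega\big(\min(S^{3/4}n'/\varepsilon,\ S^{2/3}n'^{4/3}/\varepsilon^{4/3})\big)$ for $S>\gamma n'^4$

Use a single copy, with $L=n'$ and with its root fixed at $1$. Join the selector nodes in a complete acyclic graph, so that they can have any joint distribution. Let $K=S-1$ and $\varepsilon'=2400\,\varepsilon\le1$. For a constant $\gamma'>0$ that is small in terms of $\gamma$, set
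$$m=\gamma'\min\Big(\frac{K^{3/4}L}{\varepsilon'},\frac{K^{2/3}L^{4/3}}{\varepsilon'^{4/3}}\Big),\qquad\lambda=\frac{m\varepsilon'}K,\qquad\alpha=\min\Big(\frac12,\frac mK\Big).$$
Since $K\ge\gamma L^4/2$, we have $\lambda\le\gamma'L/K^{1/4}\le1$.

**The yes-instance.** One selector value has weight $1$, and its cascade has all edge probabilities $0$. Each of the other $K$ values $z$ is treated independently.

- With probability $\alpha$, it has weight $1/m$, and its pair of cascades is drawn from $\mathsf R$.
- Otherwise it has weight $\varepsilon'/K$, and its pair is drawn from $\mathsf A$.

In both $P$ and $Q$, the selector is distributed in proportion to the weights. The total weight $W$ satisfies $W\ge1$ and $\mathbb EW\le3$.

**The no-instance.** We replace $\mathsf A$ by $\mathsf B$. The escape probabilities $\pi_z$ are independent, have mean at least $1/4$, and vanish for pairs drawn from $\mathsf R$. With probability at least $0.98$, we have $\sum_z\pi_z\ge K/8$ and $W\le300$. Then
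$$d_{\rm TV}(P,Q)\ge\frac{\varepsilon'}{KW}\sum_z\pi_z\ge\varepsilon .$$

**Indistinguishability.** Give the tester an independent $\mathrm{Poisson}(mW)$ number of samples from each distribution. As $m$ is large, both numbers are at least $m/2$ with probability at least $0.99$. Group the samples by selector value; their order can be restored by a random shuffle. The groups are independent, and the group of the special value has the same law in both instances.

Consider the event that $z$ receives $k_1$ samples from $P$ and $k_2$ from $Q$. Let $k=k_1+k_2$, and let $s$ list their labels. On this event, the data of $z$ have measure $w\mathsf R^s+w'\mathsf A^s$ in the yes-instance and $w\mathsf R^s+w'\mathsf B^s$ in the no-instance, where
$$w=\frac{\alpha e^{-2}}{k_1!\,k_2!},\qquad w'=\frac{(1-\alpha)e^{-2\lambda}\lambda^k}{k_1!\,k_2!}.$$
By Corollary 4.4, the contribution to $H^2$ is at most
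$$\frac{2^{11}e^2\lambda^4}{\alpha L^4}\cdot\frac{256^k}{k_1!\,k_2!}.$$
Indeed, it is zero for $k\le1$. If $k\ge2$ and $4^k\le L$, we use $\lambda^{2k}\le\lambda^4$. If $4^k>L\ge64$, then $k\ge4$ and $256^k>L^4$, and we use the bound $2w'$.

Summing over $k_1$, $k_2$ and $z$, the two laws of the data satisfy
$$H^2=O\Big(\frac{K\lambda^4}{\alpha L^4}\Big)=O\Big(\frac{m^4\varepsilon'^4}{K^3L^4}+\frac{m^3\varepsilon'^4}{K^2L^4}\Big)=O(\gamma'^3).$$
For $\gamma'$ small enough, their total variation distance is at most $0.1$. A tester using at most $m/2$ samples from each distribution would distinguish them with advantage at least $1/3-0.04$. So no such tester exists.

In Sections 5.1 and 5.2, the exponent of $n'$ is at most $4/3$. Replacing $n'$ by $n$ therefore changes the bounds by a factor $O(\log^8n)$. For every $1\le d<n/2$, we obtain the term of Theorem 1.4 that involves the minimum.

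### 5.3 Third Regime: $\Omega(2^{d/2}\sqrt n/\varepsilon^2)$

Here we use the lower bound in [CDKS20, Theorem 1]. For $d<n/2$ and $\varepsilon$ below an absolute constant, there is a graph on $n$ binary nodes, of in-degree at most $d$, with the following property. Deciding whether an unknown Bayes net on this known graph is uniform or $\varepsilon$-far from uniform takes $\Omega(2^{d/2}\sqrt n/\varepsilon^2)$ samples.

The uniform distribution is a Bayes net on every graph, and a tester can generate samples from it by itself. So the same bound holds for closeness. This completes the proofs of Theorems 1.4 and 1.2. ∎

## References

- [BCY22] A. Bhattacharyya, C. L. Canonne and J. Q. Yang. Independence testing for bounded degree Bayesian networks. *NeurIPS*, 2022.
- [BFR+00] T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith and P. White. Testing that distributions are close. *FOCS*, 2000.
- [CDKS18] C. L. Canonne, I. Diakonikolas, D. M. Kane and A. Stewart. Testing conditional independence of discrete distributions. *STOC*, 2018. arXiv:1711.11560.
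- [CDKS20] C. L. Canonne, I. Diakonikolas, D. M. Kane and A. Stewart. Testing Bayesian networks. *IEEE Transactions on Information Theory*, 2020. Preliminary version in *COLT*, 2017. arXiv:1612.03156.
- [CDVV14] S. Chan, I. Diakonikolas, G. Valiant and P. Valiant. Optimal algorithms for testing closeness of discrete distributions. *SODA*, 2014.
- [CPSY26] C. L. Canonne, Y. Pote, J. Scarlett and J. Q. Yang. Entropy equivalence testing. arXiv:2605.23225, 2026.
- [CQ10] S. X. Chen and Y.-L. Qin. A two-sample test for high-dimensional data with applications to gene-set testing. *Annals of Statistics*, 2010.
- [DK16] I. Diakonikolas and D. M. Kane. A new approach for testing properties of discrete distributions. *FOCS*, 2016.
- [DKN15] I. Diakonikolas, D. M. Kane and V. Nikishkin. Optimal algorithms and lower bounds for testing closeness of structured distributions. *FOCS*, 2015.
- [DP17] C. Daskalakis and Q. Pan. Square Hellinger subadditivity for Bayesian networks and its applications to identity testing. *COLT*, 2017. arXiv:1612.03164.
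- [Hoe48] W. Hoeffding. A class of statistics with asymptotically normal distribution. *Annals of Mathematical Statistics*, 1948.
- [Jay09] T. S. Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. *RANDOM*, 2009.

## A Testing Markov Chains

A time-inhomogeneous Markov chain of length $n$ is a Bayes net on a path. Each sample is a whole trajectory.

**Corollary A.1.** *For $\varepsilon\le\varepsilon_0$, testing closeness of two such chains on $\lceil\log\log n\rceil+3$ states has sample complexity $n^{4/5}/\varepsilon+\sqrt n/\varepsilon^2$, up to factors polylogarithmic in $n$.*

*Proof.* The upper bound is Theorem 1.3 with $D=O(n(\log\log n)^2)$. The lower bound $\Omega(\sqrt n/\varepsilon^2)$ already holds for binary product distributions [CDKS20].

For the other term, take the forest of Section 5.1 with $d=1$, and list its nodes in depth-first preorder. Let the state $e_v$ at node $v$ be the number of ones on the path from its root to $v$, including both ends. This takes at most $\lceil\log\log n\rceil+3$ values. The ones on such a path form an initial segment.

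Let $v'$ follow $v$ in the list, and let $v'$ have $j$ proper ancestors. These are the first $j$ nodes on the path to $v$. If $e_v<j$, then $e_{v'}=e_v$. Otherwise $e_{v'}=j+x_{v'}$, where $x_{v'}$ is a fresh coin whose bias, under a given net, depends only on $v'$. So the states form a Markov chain under both $P$ and $Q$.

Moreover, $x_{v'}=1$ exactly when $e_{v'}=j+1$. The encoding is therefore injective and preserves total variation distance. The lower bound of Section 5.1 carries over. ∎

## B Deferred Proofs from Section 2

**Proof of Lemma 2.1.** Write $\xi_j=\Delta+e_j$. Then
$$U=t(t-1)\|\Delta\|_2^2+2(t-1)\sum_j\langle\Delta,e_j\rangle+2\sum_{j<k}\langle e_j,e_k\rangle .$$
The random summands have mean zero and are pairwise uncorrelated. Hence
$$\operatorname{Var}U=4t(t-1)^2\,\Delta^\top\Gamma\Delta+2t(t-1)\|\Gamma\|_F^2 .$$
Now use $\Delta^\top\Gamma\Delta\le\|\Gamma\|_F\|\Delta\|_2^2$. ∎

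**Proof of Lemma 2.2.** We may assume $x>0$. Since $\binom tk\frac1{(k+1)(k+2)}=\binom{t+2}{k+2}\frac1{(t+1)(t+2)}$, we have
$$\mathbb E\frac1{(1+a)^2}\le\mathbb E\frac2{(a+1)(a+2)}\le\frac2{(t+1)(t+2)x^2}.\qquad∎$$

**Proof of Lemma 2.3.** Stop just before the first step that would raise the running sum of conditional variances above $w$. This is a stopping time, because each conditional variance is known before its step is taken. The stopped sum has second moment at most $w$, and it equals $Y$ on the event $W\le w$. Chebyshev's inequality gives the claim. ∎
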